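\documentclass[a4paper,10pt]{amsart}
\usepackage[left=27mm,right=27mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\autgr}{Aut_g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\def\AA{\mathbb A}\def\GG{\mathbb G}\def\PP{\mathbb P}
\def\cO{\mathcal O}\def\cY{\mathcal Y}\def\cC{\mathcal C}
\def\fm{\mathfrak m}\def\fC{\mathfrak C}
\def\GL{\mathrm{GL}}\def\Eu{\mathsf E}\def\QS{\mathrm{QS}}\def\st{\mathrm s}

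\title{On the moduli of complete intersections in weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the positive-dimensional quasismooth complete intersections of any multidegree in any weighted projective space have a quasi-projective coarse moduli space. It is a geometric quotient by the non-reductive group of changes of coordinates and equations, and no condition is imposed on the weights, the degrees or the stabilisers. The invariants are built from the critical points of perturbations of the equations. For hypersurfaces we obtain Bunnett's stability theorem, for a suitable linearisation, with neither its condition on unipotent stabilisers nor its Cartier condition, and in the optimal range of degrees. We show that the moduli space of hypersurfaces is affine in every Cartier degree, but not in general.
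\end{abstract}
\maketitle

\section{Introduction}

This paper is about the moduli of weighted complete intersections. The ground field $k$ is algebraically closed of characteristic $0$.

Let $X=\PP(a_0,\dots,a_n)=\proj S$, where $S=k[x_0,\dots,x_n]$ and $a_0\le\dots\le a_n$. Fix positive degrees $d_1\le\dots\le d_c=d$. A tuple $f=(f_1,\dots,f_c)$ with $f_j\in S_{d_j}$ is \emph{quasismooth} if its Jacobian matrix has rank $c$ at every zero of $f$ in $\AA^{n+1}-\{0\}$. These tuples form an open set
\[\Omega\subset V=S_{d_1}\oplus\dots\oplus S_{d_c},\]
which we always assume to be non-empty. Let $G$ be the group of graded changes of coordinates and of equations. If $X$ is well formed, the $G$-orbits in $\Omega$ are the quasismooth complete intersections up to $\aut(X)$. Since $G$ is rarely reductive, geometric invariant theory (GIT) does not directly give a quotient.

For hypersurfaces in $\PP^n$ the quotient was constructed by Mumford \cite{GIT}. Bunnett \cite[Theorem 5.18]{Bun} treated weighted hypersurfaces by the non-reductive GIT of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK}. He assumes that $d$ is a Cartier degree, that is, divisible by every $a_i$. He also assumes a condition $(\fC)$ on unipotent stabilisers, which already fails for $\PP(1,2,3)$ and which he expects to be removable \cite[Remarks 5.10 and 5.19]{Bun}. Esser \cite[Theorem 3.1]{Ess} found the exact range of degrees in which the stabilisers are finite, correcting the bound in \cite{Bun}. Bunnett and Namanya \cite[Section 6]{BN} construct affine moduli spaces for certain toric hypersurfaces when the automorphism group is reductive, and propose extensions to non-reductive groups and to complete intersections. In the analytic category, Hertling \cite{Her} constructed moduli spaces of isolated hypersurface singularities.

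In higher codimension the problem is delicate even in $\PP^n$. There Benoist proved separatedness \cite{Ben1} and, for some multidegrees, quasi-projectivity \cite{Ben2}. Bakker, Brunebarbe and Tsimerman \cite{BBT} later derived quasi-projectivity from their theorem on images of period maps. Our main result covers all weights and all multidegrees.

\begin{theorem*}[Theorem \ref{main}]
Let $a_0,\dots,a_n$ and $d_1,\dots,d_c$ be any positive integers, with $c<n$ or $c=1$. Then there is a geometric quotient $\Omega\to\Omega/G$, and $\Omega/G$ is a normal quasi-projective variety. In particular, the quasismooth complete intersections of multidegree $(d_1,\dots,d_c)$ in $\PP(a_0,\dots,a_n)$ have a quasi-projective coarse moduli space.
\end{theorem*}

The theorem includes intersections with linear cones. It also includes all Fano families, among them those with infinite and non-reductive automorphism groups \cite{PS}.

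For hypersurfaces we can say more. Write $\cY_d=\PP(S_d)$, with quasismooth locus $\cY_d^{\QS}$ and stable locus $\cY_d^{\st}$ in the sense of non-reductive GIT.

\begin{theorem*}[Theorems \ref{stable} and \ref{affine}]
If $d>a_{n-1}+a_n$, then $\cY_d^{\QS}\subset\cY_d^{\st}$ for a suitable linearisation. If $d\le a_{n-1}+a_n$, no quasismooth hypersurface is stable. If $d$ is a Cartier degree, the moduli space of quasismooth hypersurfaces is affine.
\end{theorem*}

For quintics in $\PP(1,1,2)$ the moduli space contains complete curves (Example \ref{quintic}). Our linearisation is not the explicit one of \cite{Bun}, and we do not claim that its whole ring of invariants is finitely generated.

The proof proceeds by exchanging $G$ for a reductive group. We perturb an equation of top degree by a polynomial $p$ of degree at most $d/2$, and take symmetric functions of the values of $p$ at the critical points. The key step, Proposition \ref{key}, determines exactly when these invariants all vanish. It rests on a derivative computed along an arc and a count of degrees. Written in a basis, the invariants then give a stable point for a product of general linear groups. Variables of weight greater than $d/2$ occur linearly in the equations, and we control them with Eisenbud's theorem on $1$-generic matrices \cite{Eis}.

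Symmetric functions of critical values are the idea behind the Lyashko--Looijenga map \cite{Loo}. For $c=1$, Proposition \ref{key} is related to Varchenko's theorem on $\mu$-constant deformations \cite{Var}, which we do not use. The passage to a frame bundle is modelled on the ampleness criteria of Koll\'ar \cite{Kol} and Viehweg \cite{Vie}.

\section{Quotients by non-reductive groups}

In this section we give the criterion by which the quotients will be constructed. We first recall the notion of stability from \cite[Definition 2.2]{Bun}, which is needed only in Section \ref{sec_stab}.

\begin{defn}\label{def_stable}
Let a linear algebraic group $G$ with unipotent radical $U$ act on a projective variety $\cY$ with a very ample linearisation, and let $D\subset G$ be a torus acting trivially. A point is \emph{stable} if it lies in the non-vanishing locus $\cY_\sigma$ of an invariant section $\sigma$ of positive degree with the following properties. The ring $\cO(\cY_\sigma)^G$ is finitely generated, the orbits in $\cY_\sigma$ are closed, their stabilisers contain $D$ with finite index, and $\cY_\sigma\to\spec\cO(\cY_\sigma)^U$ is a principal $U$-bundle.
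\end{defn}

Call a morphism from a $G$-variety to a quasi-projective variety \emph{separating} if its non-empty fibres are exactly the orbits.

\begin{lemma}\label{sep}
Let a connected group $G$ act on a normal variety $\Omega$ which admits a separating morphism $\psi:\Omega\to Q$. Then a geometric quotient $\Omega/G$ exists, and it is normal and quasi-projective.
\end{lemma}

\begin{proof}
Replace $Q$ by the normalisation of the closure of the image. The lift of $\psi$ is still separating, because orbits are connected. No fibre has smaller dimension than the general fibre, and no orbit has larger dimension than the general orbit. So $\psi$ is equidimensional, and hence open \cite[AG 18.4]{Bor}. In characteristic $0$, a surjection onto a normal variety whose fibres are the orbits is a geometric quotient \cite[Proposition 6.6]{Bor}.
\end{proof}

Now let $E_0,\dots,E_\nu$ be $G$-equivariant vector bundles on $\Omega$ of ranks $n_i>0$. Suppose that a $1$-parameter subgroup of $G$ acts trivially on $\Omega$ and with a single weight $e_i$ on $E_i$, where $e_0<0<e_1$. By an \emph{invariant} we mean a $G$-invariant regular function on the total space of $\bigoplus E_i$ which is homogeneous in each summand. Its multidegree $(m_i)$ satisfies $\sum m_ie_i=0$.

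Let $\Sigma$ be a finite set of invariants, and let $\mathrm{Fr}\to\Omega$ be the bundle of frames, that is, of bases of all the $E_i$. Writing the members of $\Sigma$ in a frame defines a $G$-invariant morphism $\phi:\mathrm{Fr}\to W$, where $W$ is the vector space of tuples of forms of the given multidegrees. It is equivariant for $\prod\GL_{n_i}$, which acts on $W$ through the reductive group
\[H=\Big(\prod\GL_{n_i}\Big)\Big/\{(t^{e_0},\dots,t^{e_\nu})\mid t\in\GG_m\}.\]

\begin{prop}\label{frames}
Assume that the following hold over every point of $\Omega$.
\begin{itemize}
\item[(a)] For all non-zero $v_0\in E_0$ and $v_1\in E_1$, some $\sigma\in\Sigma$ of multidegree $(m_0,m_1,0,\dots,0)\neq0$ has $\sigma(v_0,v_1)\ne0$.
\item[(b)] For all $i\ge2$ and non-zero $v_i\in E_i$, some $\sigma\in\Sigma$ of multidegree $(m_0,\dots,m_i,0,\dots,0)$ with $m_i>0$ has $\sigma(\,\cdot\,,\dots,\cdot\,,v_i)\not\equiv0$.
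\end{itemize}
Then $\phi(\mathrm{Fr})$ lies in the stable locus $W^{\st}$ of some character of $H$.

Suppose further that $\gamma:\mathrm{Fr}\to\Pi$ is a $G$-invariant, $\prod\GL_{n_i}$-equivariant morphism to a projective $H$-variety with an ample linearisation, and that frames over different $G$-orbits map to different $H$-orbits. Then $\Omega$ admits a separating morphism.
\end{prop}

\begin{proof}
Let $w\in\phi(\mathrm{Fr})$, and let $\lambda$ be a $1$-parameter subgroup of $H$ such that $\lim_{t\to0}\lambda(t)w$ exists. In suitable bases, $\lambda$ is given by rational weights $\lambda_{ia}$ on $k^{n_i}$, which we normalise by $\sum_a\lambda_{0a}=0$. Each $\delta_i=\sum_a\lambda_{ia}$ is then the pairing of $\lambda$ with a fixed rational character of $H$. The existence of the limit means that every monomial occurring in $w$ has weight at most $0$.

Let $M_i=\max_a\lambda_{ia}$. Applying (a) to eigenvectors of weights $M_0$ and $M_1$ gives $e_1M_0+|e_0|M_1\le0$. Since $M_0\ge0$, all $\lambda_{1a}$ are at most $0$, and $M_0\le|e_0\delta_1|/e_1$. Hence a fixed positive multiple $\theta_1$ of $-\delta_1$ bounds all $|\lambda_{0a}|$ and $|\lambda_{1a}|$.

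Suppose that $\theta_{i-1}$ bounds $|\lambda_{ja}|$ for all $j<i$. Let $C$ be the largest total degree in $\Sigma$. Applying (b) to eigenvectors gives $\lambda_{ia}\le C\theta_{i-1}$. Therefore
\[\theta_i=C\theta_{i-1}+\sum_a(C\theta_{i-1}-\lambda_{ia})=(n_i+1)C\theta_{i-1}-\delta_i\]
bounds $|\lambda_{ja}|$ for all $j\le i$. So $\theta_\nu$ is given by a rational character independent of $w$ and $\lambda$, and it is positive unless $\lambda$ is trivial. By King's numerical criterion \cite[Proposition 2.5]{King}, $w$ is stable.

By \cite[Proposition 2.18]{GIT}, all points of $W^{\st}\times\Pi$ are stable for a suitable linearisation. So there is a quasi-projective geometric quotient $Q=(W^{\st}\times\Pi)/H$. The map $(\phi,\gamma)$ descends to a $G$-invariant morphism $\Omega\to Q$, which is separating by the assumption on $\gamma$.
\end{proof}

\section{Automorphisms and weighted complete intersections}

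In this section we describe the orbits of $G$ and the part played by variables of large weight. From now on $c<n$ or $c=1$.

\subsection{The group}
Let $F=\bigoplus_jS(d_j)$, so that $V=F_0$. Put $Z=F_{-d}$. This is the space of vectors $z\in k^c$ with $z_j=0$ whenever $d_j<d$. An element of $G$ is a graded automorphism of $S$ together with a compatible graded automorphism of $F$. The group $G$ is linear algebraic, and it is connected because it is open in an affine space. The gradings define a $1$-parameter subgroup $D\subset G$ which acts trivially on $V$. We write $R_f=S/(f_1,\dots,f_c)$, we write $\partial f$ for the Jacobian matrix, and $\fm$ denotes the ideal generated by the variables.

We say that $f$ is in \emph{normal form} if some of the $f_j$ are distinct variables, and the tuple $f^\circ$ of remaining equations has no linear terms and does not involve those variables.

\begin{lemma}\label{orbits}
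Every orbit in $\Omega$ contains a tuple in normal form. Two tuples lie in the same orbit if and only if their graded algebras $R_f$ are isomorphic.
\end{lemma}

\begin{proof}
An equation with a linear term can be taken as a coordinate and then eliminated from the other equations. Repeating this gives a normal form. A quasismooth tuple is a regular sequence, so $f^\circ$ is a minimal presentation of $R_f$. A minimal presentation is unique up to graded changes of generators and relations.
\end{proof}

\subsection{Variables of large weight}
Call a variable \emph{light}, \emph{middle} or \emph{heavy} according as its weight is less than, equal to or greater than $d/2$. Let $y_1,\dots,y_r$ be the heavy variables, and let $S'\subset S$ be the $G$-stable subring generated by the others. A \emph{middle vector} is a point of $\AA^{n+1}$ whose light and heavy coordinates vanish.

\begin{rmk}\label{quad}
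A monomial of degree at most $d$ with three or more factors has at most one middle factor. Hence a tuple without linear terms has the same value and the same Jacobian matrix at a middle vector as its quadratic part.
\end{rmk}

Let $I_p(A)$ denote the ideal of $p\times p$ minors of a matrix $A$. A matrix of linear forms is \emph{$1$-generic} if $uAv\ne0$ for all non-zero constant vectors $u$ and $v$. We use the following standard results.

\begin{theorem}[{\cite[Chapter 2]{BV}, \cite[Theorem 6.4]{Eis}}]\label{det}
Let $A$ be a homogeneous $p\times q$ matrix over a positively graded polynomial ring, with entries in $\fm$ and $p\le q$.
\begin{enumerate}
\item Every minimal prime of $I_p(A)$ has height at most $q-p+1$.
\item If $I_p(A)$ has height $q-p+1$, the Eagon--Northcott and Buchsbaum--Rim complexes minimally resolve the quotient by $I_p(A)$ and $\coker A$. So both are Cohen--Macaulay of that codimension, their Hilbert functions depend only on the degrees, and the maximal minors are linearly independent.
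\item If $A$ is a $1$-generic matrix of linear forms, $I_p(A)$ is prime of height $q-p+1$.
\end{enumerate}
\end{theorem}

A product of two heavy variables has degree greater than $d$. So every $f\in V$ can be written as
\[f=Ay+h,\]
where the $c\times r$ matrix $A$ involves only light variables and $h$ has entries in $S'$.

\begin{lemma}\label{generic}
Suppose that no $d_j$ is a weight, that $r\ge1$, and that $f\in\Omega$. Then the linear part of $A$ is $1$-generic, and $d_1>a_n$. The maximal minors of any $p\ge1$ rows of $A$ generate a prime ideal of height $|r-p|+1$.
\end{lemma}

\begin{proof}
A non-zero point $v$ whose only non-zero coordinates are heavy is a zero of $f$. The rows of $\partial f(v)$ are the linear parts of the entries of $Av$. They are linearly independent, which proves $1$-genericity. In particular all entries of $A$ have positive degree, so $d_1>a_n$.

Let $J$ be the ideal of maximal minors of the given rows, and $J_0$ that of their linear part. The ideal of forms of lowest order of $J$ contains $J_0$. It has the same height as $J$, which is at most the height of the prime ideal $J_0$ by Theorem \ref{det}. So it equals $J_0$. The associated graded ring of $S'/J$ is therefore a domain, and so is $S'/J$.
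\end{proof}

For hypersurfaces, the middle and heavy variables are removed by the graded form of the splitting lemma.

\begin{lemma}\label{split}
Let $c=1$ and suppose that $d$ is not a weight. Every $f\in\Omega$ is equivalent to $\bar f+\sum w_i^2+\sum v_iy_i$, where the $w_i$ are the middle variables, the $v_i$ are distinct light variables, and $\bar f$ is quasismooth in the remaining light variables. The orbits of $f$ and $\bar f$ determine each other, and Zariski locally on $\Omega$ we can choose $\bar f$ to depend regularly on $f$.
\end{lemma}

\begin{proof}
By Remark \ref{quad}, the quadratic form in the middle variables is non-degenerate. Complete the square, take the entries of $A$ as coordinates $v_i$, and absorb the other terms divisible by $v_i$ into $y_i$. This gives the stated form.

Let $J\subset S$ be generated by the elements of degree at most $d/2$ in the Jacobian ideal, that is, by the $\partial f/\partial w_i$ and $\partial f/\partial y_i$. Then $\bar f$ is the class of $f$ in the subring $S'/(J\cap S')$ of $S/J$, so its orbit depends only on that of $f$. The generators of $J$ lie in $S'$ and have independent linear parts. Locally on $\Omega$, a fixed set of light variables completes them to a coordinate system of $S'$, which gives the last claim.
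\end{proof}

\begin{prop}\label{reduce}
To construct a separating morphism on $\Omega$ for all weights and degrees, it suffices to do so in the following two cases.
\begin{itemize}
\item[(A)] $c\ge2$ and no $d_j$ is a weight.
\item[(B)] $r=0$, and the number of middle variables is at most the number of $j$ with $d_j\in\{d/2,d\}$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $n$. Suppose that, for some $b$, every $f\in\Omega$ has a linear term of degree $b$. Locally on $\Omega$ we can then eliminate one variable and one equation of degree $b$ without changing $R_f$. Compose these local morphisms with a separating morphism for the smaller problem, or with a constant map if no equation remains. By Lemma \ref{orbits} the composites glue to a separating morphism. In the same way, Lemma \ref{split} reduces the case where $c=1$ and $d$ is not a weight to (B), or to a single orbit.

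In the remaining cases, either (A) holds or some degree $b=d_j$ is a weight. For any such $b$ there is an $f\in\Omega$ with no linear term of degree $b$. Then $\partial f_j$ vanishes on the subspace $L=\{x_i=0\text{ for }a_i<b\}$, so $f$ has no non-zero zero in $L$. If $b>d/2$, the coordinate point of a variable of weight $b$ would be such a zero. So every degree which is a weight is at most $d/2$. Any heavy coordinate point would now be such a zero, so $r=0$. Finally, $L$ contains the middle vectors, and only equations of degree $d/2$ or $d$ can be non-zero on them. This gives (B).
\end{proof}

\subsection{Eliminating the heavy variables}
Until the end of Section \ref{sec_inv} we assume (A) or (B). Note that $r\ge1$ implies (A). Regard $A=\partial f/\partial y$ as a graded homomorphism
\[A:K=\bigoplus_iS'\,\partial/\partial y_i\longrightarrow F'=\bigoplus_jS'(d_j),\qquad N=\coker A.\]
If $r\ge1$, then $d/2<a_n<d_1$. So $G$ acts on the $y_i$ by affine-linear substitutions over $S'$, and on the equations by matrices over $S'$. Thus $G$ acts on $K$ and $F'$, and $N$ and the class $\bar h\in N_0$ of $h$ are attached to $f$ equivariantly.

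\begin{defn}
If $r<c$, the \emph{model} of $f$ is the graded algebra $B=R_f$. If $r\ge c$, it is the triple $(B,N,\bar h)$, where $B=S'/I_c(A)$.
\end{defn}

The Hilbert function of $B$, and that of $N$ when $r\ge c$, is constant on $\Omega$ by the Koszul complex or Theorem \ref{det}. So their graded pieces are $G$-equivariant vector bundles on $\Omega$.

\begin{lemma}\label{model}
Tuples with isomorphic models lie in the same orbit.
\end{lemma}

\begin{proof}
For $r<c$ this is Lemma \ref{orbits}. Let $r\ge c\ge2$, and let the tuples be $Ay+h$ and $\tilde Ay+\tilde h$. Since $I_c(A)\subset\fm^2$, the isomorphism of algebras lifts to a graded automorphism of $S'$, which we may assume is the identity. The columns of $A$ have independent linear parts, so $A$ is a minimal presentation of $N$, and similarly for $\tilde A$. The isomorphism of modules therefore lifts to graded automorphisms $\Phi$ and $\Psi$ with $\tilde A=\Phi A\Psi$ and $\tilde h=\Phi h+\tilde A\pi$ for some $\pi\in K_0$. Then $\tilde Ay+\tilde h=\Phi(A\Psi(y+\pi)+h)$.
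\end{proof}

Fix $f\in\Omega$ and $0\ne z\in Z$. After a constant change of the equations of degree $d$, we may assume $z=(0,\dots,0,1)$. Let $A'$ and $h'$ be the first $c-1$ rows of $A$ and $h$, and put
\[Y_z=\{x\in\AA^{n+1}\mid f(x)\in kz\}=\{A'y+h'=0\}.\]
Let $\Gamma\subset\spec S'$ be the subscheme defined by $I_{r+1}(A'\,|\,h')$ if $r<c$, and by $I_c(A)$ if $r\ge c$. For $r=0$ we have $\Gamma=Y_z$, and $N$ is free.

\begin{lemma}\label{gamma}
The following statements hold.
\begin{enumerate}
\item $Y_z$ is a normal variety, whose singular locus is a cone of dimension at most $1$.
\item $\Gamma$ is reduced and irreducible, and $N|_\Gamma$ is torsion free.
\item On a dense open set $\Gamma^\circ\subset\Gamma$, both $A$ and $A'$ have rank $\min(r,c-1)$, and every point lifts to a smooth point of $Y_z$.
\item If $r<c$, the projection $Y_z\to\Gamma$ is birational. If $r\ge c$, the maximal minors of $A'$ are linearly independent in $B$.
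\end{enumerate}
\end{lemma}

\begin{proof}
For $c=1$ we have $Y_z=\AA^{n+1}$. Otherwise $Y_z$ is a complete intersection cone of dimension at least $3$, whose singular locus meets $\{f_c=0\}$ at most in the origin. Serre's criterion gives (1). This settles the lemma for $r=0$.

Let $1\le r<c$. Away from the locus $\{\rk A'<r\}$, solving for $y$ shows that $Y_z\to\Gamma$ is an isomorphism of schemes. That locus has codimension $c-r$ in $\spec S'$ by Lemma \ref{generic}, whereas every component of $\Gamma$ has codimension at most $c-r-1$. So $\Gamma$ is irreducible, generically reduced and birational to $Y_z$. Its codimension is therefore exactly $c-r-1$, so it is Cohen--Macaulay and reduced. The locus $\{\rk A<r\}$ has codimension $c-r+1$ in $\spec S'$, hence at least $2$ in $\Gamma$. Thus
\[0\longrightarrow\cO_\Gamma^r\longrightarrow\cO_\Gamma^c\longrightarrow N|_\Gamma\longrightarrow0\]
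is exact, and $N|_\Gamma$ is free in codimension $1$ and has positive depth in higher codimension. So it is torsion free.

Let $r\ge c$. Then (2) follows from Lemma \ref{generic} and Theorem \ref{det}(2). The maximal minors of $A'$ have linearly independent terms of order $c-1$, while $I_c(A)\subset\fm^c$. This gives (4). So $A'$ has rank $c-1$ at a general point of $\Gamma$. Over such a point $A'y+h'=0$ has solutions, and $Y_z$ is smooth at each of them.
\end{proof}

\section{Invariants from critical points}\label{sec_inv}

In this section we construct the invariants required by Proposition \ref{frames}.

\subsection{The invariants}
Let $P=\bigoplus_bS_b$, the sum being over the distinct weights $b\le d/2$. It contains every linear form in the light and middle variables. Let $\Eu=\sum a_ix_i\,\partial/\partial x_i$ be the Euler vector field. Put $T=\Omega\times Z\times P$, and let $\cC\subset T\times\AA^{n+1}$ be the closed set of all $(f,z,p;x)$ such that
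\begin{equation}\label{crit}
f(x)=\tfrac1d(\Eu p)(x)\,z\qquad\text{and}\qquad\rk\partial(f-pz)(x)<c.
\end{equation}
Equivalently, $x$ is a singular zero of $f-(p+s)z$, where $s$ is the constant $(\frac1d\Eu p-p)(x)$. This description shows that $\cC$ is $G$-stable.

The projection $\cC\to T$ is finite. Indeed, up to terms of lower weighted degree in $x$, the equations of $\cC$ are the $f_j$ and the maximal minors of $\partial f$. By quasismoothness, over any affine open subset of $T$ the latter generate an ideal containing a power of every $x_i$.

Let $x^{(1)},\dots,x^{(\mu)}$ be the distinct points of the geometric generic fibre. For homogeneous $q\in S$, put
\[\chi(f,z,p;q)=\prod_{i=1}^\mu\big(\tau-q(x^{(i)})\big)=\tau^\mu+\sum_{m=1}^\mu\sigma_m(f,z,p;q)\,\tau^{\mu-m}.\]
The $x^{(i)}$ extend to morphisms $\tilde T\to\cC$, where $\tilde T$ is the normalisation of $T$ in a finite extension of its function field. Their images are the components of $\cC$ of dimension $\dim T$. Since $T$ is normal, $\sigma_m$ is a regular $G$-invariant function, homogeneous of degree $m$ in $q$. At any geometric point of $T$, the roots of $\chi$ are the values of $q$ at the points of the fibre which lie on these components.

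\begin{lemma}\label{descend}
Let $q\in S_e$ with $e<d$ if $r<c$, and let $q\in S'_e$ if $r\ge c$. Then $\sigma_m(f,z,p;q)$ depends only on $f$, $z$ and the classes of $p$ and $q$ in $B$.
\end{lemma}

\begin{proof}
On $\cC$, the equations of degree less than $d$ vanish. So does $I_c(A)$, because $A$ consists of columns of $\partial(f-pz)$. This proves the claim for $q$.

Let $p'\in P$ have class zero in $B$. Then $p'$ and $\Eu p'$ vanish on every fibre of $\cC$ over $f$. If $r<c$, replacing $p$ by $p+p'$ changes the matrix in \eqref{crit} by row operations, so the fibre is unchanged. If $r\ge c$, then $p'z=A\pi$ for some $\pi\in K$, and $f-(p+p')z$ is obtained from $f-pz$ by the substitution $y\mapsto y-\pi$. This gives a bijection of fibres which preserves $q$. Hence $\sigma_m$ takes the same value at $p$ and $p+p'$ when both points of $T$ are general. The quadruples $(f,z,p,p')$ form a vector bundle over $T$, so the equality holds everywhere.
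\end{proof}

\begin{lemma}\label{root}
Let $z\ne0$, let $x$ be a smooth point of $Y_z$, and suppose that $u\,\partial f(x)=\partial p(x)$ for a row vector $u$ with $uz=1$. Then $q(x)$ is a root of $\chi(f,z,p;q)$.
\end{lemma}

\begin{proof}
Consider the equations $f(x)=sz$, $uz=1$ and $u\,\partial f(x)=\partial p(x)$ in the unknowns $(f,z,p,x,u,s)$. These are $c+n+2$ equations on a smooth variety of dimension $\dim T+c+n+2$. So every component of the solution set has dimension at least $\dim T$. Evaluating the last equation on $\Eu$ gives $s=\frac1d(\Eu p)(x)$, so the solution set maps to $\cC$. The map is injective on the open subset where $x$ is a smooth point of $Y_z$. Hence $(f,z,p;x)$ lies on a component of $\cC$ of dimension $\dim T$.
\end{proof}

\begin{cor}\label{sweep}
Let $z\ne0$, and let $q$ be as in Lemma \ref{descend}, with non-zero class in $B$. Then $\sigma_m(f,z,p;q)\ne0$ for some $m$ and some $p\in P$.
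\end{cor}

\begin{proof}
By Lemma \ref{gamma} there is a smooth point $x\in Y_z$ over $\Gamma^\circ$ with $q(x)\ne0$. Since $\rk A=\rk A'$ at $x$, there is a $u$ with $uA(x)=0$ and $uz=1$. The heavy entries of $u\,\partial f(x)$ vanish, so this vector equals $\partial p$ for a linear form $p\in P$. Now apply Lemma \ref{root}.
\end{proof}

\subsection{Non-vanishing}
To start the induction in Proposition \ref{frames}, we must be able to take $p=q$ in Corollary \ref{sweep}.

\begin{prop}\label{key}
Let $f\in\Omega$ and $0\ne z\in Z$. Let $b\le d/2$ be a weight, and let $p\in S_b$ have non-zero class in $B$. Then $\sigma_m(f,z,p;p)\ne0$ for some $m$.
\end{prop}

\begin{proof}
Under (A) or (B), linear terms occur only in degrees at most $d/2$. So we may assume both that $f$ is in normal form and that $z=(0,\dots,0,1)$. By Lemma \ref{descend}, we may assume that $p$ involves none of the variables which are equations. Suppose that $\chi(f,z,p;p)=\tau^\mu$. For $t\in k$ and a linear form $\ell=\sum\xi_ix_i\in P$, put
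\[\rho_m(t,\xi)=\sigma_m(f,z,tp+\ell;p).\]

\emph{Step 1: an estimate along arcs.} Fix $\ell$, and put $p_\epsilon=p+\epsilon\ell$ over the field of Puiseux series in $\epsilon$. Each root of $\chi(f,z,p_\epsilon;p)$ is $p(x)$ for a point $x=x(\epsilon)$ of $\cC$. By finiteness, $x(0)$ exists and lies in the fibre of $\cC$ over $(f,z,p)$. By assumption, $p(x(0))=0$. We have $f(x)=(p_\epsilon(x)+s)z$, where
\begin{equation}\label{eq_s}
s=\Big(\frac bd-1\Big)p(x)+\epsilon\Big(\frac1d\Eu\ell-\ell\Big)(x).
\end{equation}
Differentiating with respect to $\epsilon$ gives
\[\partial(f-p_\epsilon z)(x)\,\dot x=(\ell(x)+\dot s)\,z.\]
We claim that $\ell(x)+\dot s=0$. Choose $u\ne0$ with $u\,\partial(f-p_\epsilon z)(x)=0$. If $uz\ne0$, the claim is immediate. If $uz=0$, then $x$ lies in the singular locus of $Y_z$, which is a finite union of $\GG_m$-orbits. So $\dot x$ is a multiple of $\Eu$ at $x$, and the left side vanishes by the first equation of \eqref{crit}. This proves the claim.

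Since $s(0)=0$, it follows that $s=-\epsilon\,\ell(x(0))+o(\epsilon)$. By \eqref{eq_s},
\begin{equation}\label{est}
(d-b)\,p(x)=\epsilon\,(\Eu\ell)(x(0))+o(\epsilon).
\end{equation}
In particular, $\rho_m(1,\xi)$ vanishes to order at least $m$ at $\xi=0$.

\emph{Step 2: a count of degrees.} Rescaling $x$ in \eqref{crit} shows that $\rho_m$ is homogeneous of degree $mb\le md/2$, if $t$ has degree $d-b$ and $\xi_i$ has degree $d-a_i\ge d/2$. By Step 1, each of its monomials has at least $m$ factors $\xi_i$. So $\rho_m=0$ if $b<d/2$. If $b=d/2$, then $\rho_m$ is a form of degree $m$ in the middle $\xi_i$ alone. In that case the roots of $\chi(f,z,tp+\ell;p)$ depend only on the middle part of $\ell$, and they are multiplied by $\epsilon$ when $\ell$ is. By \eqref{est}, each root is $\ell(\eta)$, where $\eta$ is the middle part of one of the finitely many points $x(0)$.

In both cases there is a finite set of middle vectors $\eta$ such that, for all $t$ and $\ell$, every root of $\chi(f,z,tp+\ell;p)$ is one of the $\ell(\eta)$. For $b<d/2$ this set is $\{0\}$. The variables which are equations vanish at each $\eta$.

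\emph{Step 3: a relation in $N$.} Let $\bar x\in\Gamma^\circ$, let $u$ satisfy $uA(\bar x)=0$ and $uz=1$, and let $t\in k$. Lift $\bar x$ to a smooth point $x\in Y_z$, and define $\ell\in P$ by $\partial\ell=u\,\partial f(x)-t\,\partial p(x)$. Write $\partial_\eta$ for the derivative in the direction $\eta$. Lemma \ref{root} and Step 2 give
\[p(\bar x)=u\,(\partial_\eta f)(\bar x)-t\,\partial_\eta p\]
for one of the vectors $\eta$. Here $\partial_\eta f=\partial_\eta h$ has entries in $S'$, and $\partial_\eta p$ is a constant. The triples $(\bar x,u,t)$ form an affine bundle over $\Gamma^\circ$, which is irreducible, so a single $\eta$ serves for all of them.

Hence $\partial_\eta p=0$, and $g=\partial_\eta f-pz$ is annihilated at $\bar x$ by every such $u$. These $u$ span the left kernel of $A(\bar x)$. So the class of $g$ in $N|_\Gamma$ vanishes on $\Gamma^\circ$, and it is zero by Lemma \ref{gamma}(2). The class of $z$ is non-zero on $\Gamma^\circ$. If $\eta=0$, it follows that $p$ vanishes on $\Gamma$, and then $p=0$ in $B$ by Lemma \ref{gamma}. This is a contradiction.

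\emph{Step 4: the case $\eta\ne0$.} Now $b=d/2$. Modulo the ideal of $\Gamma$ we have $g=A\pi$, where $\pi_i$ has degree $\deg y_i-d/2>0$. Set the variables which are equations equal to zero. The ideal of $\Gamma$ then lies in $\fm^2$, so $\partial_\eta f^\circ-pz$ has no linear terms. By Remark \ref{quad},
\[\partial f^\circ(\eta)=z\,\partial p(0)\qquad\text{and}\qquad2f^\circ(\eta)=z\,\partial_\eta p=0.\]
So $\eta$ is a non-zero zero of $f^\circ$ at which the Jacobian has rank at most $1$. By quasismoothness $f^\circ$ is a single equation, of degree $d$. This excludes (A).

The quadratic form of $f^\circ$ in the middle variables is non-degenerate and vanishes at $\eta$, so it involves at least two variables. Every equation of degree $d/2$ is a further middle variable, and only one equation has degree $d$. This excludes (B).
\end{proof}

\section{Moduli of quasismooth complete intersections}

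In this section we construct the moduli spaces, and then study the case of hypersurfaces more closely.

\subsection{The quotient}

\begin{theorem}\label{main}
Let $a_0,\dots,a_n$ and $d_1,\dots,d_c$ be any positive integers, with $c<n$ or $c=1$. Then there is a geometric quotient $\Omega\to\Omega/G$, and $\Omega/G$ is a normal quasi-projective variety.
\end{theorem}

A geometric quotient is categorical, so $\Omega/G$ is a coarse moduli scheme for the stack $[\Omega/G]$.

\begin{proof}
By Lemma \ref{sep} and Proposition \ref{reduce}, it suffices to find a separating morphism under (A) or (B). We apply Proposition \ref{frames} with the $1$-parameter subgroup $D$. The set $\Sigma$ consists of the multihomogeneous components of the functions named below.

Take $E_0=Z$, followed by the non-zero bundles $B_b$ for the weights $b\le d/2$. There is at least one of these: if $r=0$ they generate $B\ne k$, and if $r\ge1$ the light variables are non-zero in $B$. By Proposition \ref{key}, the functions $\sigma_m(f,z,p;p)$ give conditions (a) and (b) for these bundles.

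If $r<c$, append the bundles $B_b$ for the weights $b>d/2$. These weights are less than $d$. By Corollary \ref{sweep}, the functions $\sigma_m(f,z,p;q)$ give condition (b).

If $r\ge c$, let $L$ be the lowest non-zero graded piece of the free module $\Hom_{S'}(\bigwedge^cF',\bigwedge^{c-1}K)$. It is a representation of $G$. For $\kappa\in L$ and $g\in F'$, the expression $g\wedge(\bigwedge^{c-1}A)\kappa$ is an element of $S'$, which lies in $I_c(A)$ if $g$ is in the image of $A$. This defines an equivariant pairing $\langle\kappa,g\rangle$ from $L\times N$ to $B$.

If $\kappa\ne0$ and $z\ne0$, then $\langle\kappa,z\rangle$ is a non-trivial constant linear combination of the maximal minors of $A'$. It is non-zero by Lemma \ref{gamma}(4). As $N$ is torsion free of rank $1$ over $B$, the map $\langle\kappa,\cdot\,\rangle$ is injective. Append $L$ and then the bundles $N_{-d_j}$. By Corollary \ref{sweep}, the functions $\sigma_m(f,z,p;\langle\kappa,z\rangle)$ and $\sigma_m(f,z,p;\langle\kappa,g\rangle)$ give condition (b).

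It remains to define $\gamma$. A frame presents $B$ as a quotient of a fixed graded polynomial ring, with one variable for each basis vector of the $B_b$. If $r\ge c$, it also presents $N$ as a quotient of a fixed free module, with one generator for each basis vector of the $N_{-d_j}$ and one more mapping to $\bar h$. The Hilbert functions are constant, and the relations are generated in degrees bounded independently of $f$. The kernels in those degrees define a $G$-invariant equivariant morphism $\gamma$ to a product of Grassmannians. The subgroup $\{(t^{e_i})\}$ acts by scalars in each degree, so $H$ acts on this product. Two frames whose images lie in one $H$-orbit give isomorphic models, and so lie over one $G$-orbit by Lemma \ref{model}.
\end{proof}

\subsection{Stability of quasismooth hypersurfaces}\label{sec_stab}
Let $c=1$ and $n\ge1$, so that $V=S_d$ and $G=\autgr(S)\times\GG_m$. Let $G_X$ be the quotient of $\autgr(S)$ by the grading torus. It equals $\aut(X)$ when $X$ is well formed.

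\begin{lemma}\label{disc}
If $d>a_n$, then $\Omega=\{\Delta\ne0\}$ for a non-constant $G$-semi-invariant polynomial $\Delta$ on $V$. This also holds for $n=0$.
\end{lemma}

\begin{proof}
Let $\Delta$ define the divisorial part of $V-\Omega$, so that $\Delta$ is semi-invariant and $\cO(\Omega)=k[V]_\Delta$. The map $(f,x)\mapsto(f,\partial f(x))$ is a finite endomorphism of $\Omega\times\AA^{n+1}$. So each $x_i$ satisfies a monic equation with coefficients in $k[V]_\Delta[\partial f]$. If $\Delta(f)\ne0$, then $S$ is finite over $k[\partial f]$, and hence $f\in\Omega$. Finally, $\Delta$ is non-constant because $0\notin\Omega$.
\end{proof}

\begin{theorem}\label{stable}
If $d>a_{n-1}+a_n$, then $G_X$ acts properly on $\cY_d^{\QS}$, and
\[\cY_d^{\QS}\subset\cY_d^{\st}\]
for the action of $\autgr(S)$, linearised by some $\cO(m)$ with $m>0$ twisted by a character. If $d\le a_{n-1}+a_n$, no point of $\cY_d^{\QS}$ is stable for any linearisation.
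\end{theorem}

\begin{proof}
If $d$ is a weight, a quasismooth $f$ has a linear term and is equivalent to a variable. If $d$ is not a weight and there is a heavy variable, Lemma \ref{generic} gives a light variable of weight $d-a_n$, so $d\le a_{n-1}+a_n$. It follows that $d>a_{n-1}+a_n$ is equivalent to (B). If (B) fails, then $f$ is equivalent to a variable or, by Lemma \ref{split}, splits off a summand $x_ix_j$. Its stabiliser in $G_X$ is then infinite, as in \cite{Ess}, which proves the last statement.

Assume (B). The bundles in the proof of Theorem \ref{main} are the trivial bundles with fibres $Z$ and $S_{a_i}$, and their sum is a faithful representation of $G$. So $G/D$ is a closed subgroup of $H$, and a constant frame gives an equivariant morphism $\Omega\to W^{\st}$. The action of $H$ on $W^{\st}$ is proper \cite[Corollary 2.5]{GIT}. Hence $G/D$ acts properly on $\Omega$, and
\[[\cY_d^{\QS}/G_X]=[\Omega/(G/D)]\]
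is a separated Deligne--Mumford stack.

Choose sections of an ample line bundle on $M=\Omega/G$ whose non-vanishing loci $M_i$ form a finite affine cover. The pullback of this bundle to $\Omega$ is trivial, and its linearisation is given by a character because $G$ is connected. So the sections pull back to semi-invariants in $k[V]_\Delta$ with a common character. Multiplying by a large power of $\Delta$ gives semi-invariant polynomials $s_i$, all divisible by $\Delta$, with a common character and a common degree $m>0$. They are invariant sections of a twist of $\cO(m)$, and the affine open set $\cY_i=\{s_i\ne0\}\subset\cY_d$ is the preimage of $M_i$.

Only the condition on the unipotent radical $U$ in Definition \ref{def_stable} remains. The Keel--Mori space \cite{KM} of $[\cY_i/G_X]$ is separated and maps bijectively to the normal variety $M_i$, so it equals $M_i$ by Zariski's main theorem. By \cite[Lemma 2.3.4]{AV}, taking global sections of quasi-coherent sheaves on this stack is exact. The stabilisers in $U$ are finite, hence trivial. So $\cY_i/U$ is a separated algebraic space, and it is affine over $[\cY_i/G_X]$, being a $G_X/U$-torsor. By Serre's criterion \cite[III.2.5]{Knu} it is affine. Thus $\cY_i\to\spec\cO(\cY_i)^U$ is a principal $U$-bundle.
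\end{proof}

\subsection{Cartier degrees}

\begin{theorem}\label{affine}
If $c=1$ and every $a_i$ divides $d$, then $\Omega/G$ is affine.
\end{theorem}

\begin{proof}
If $d=a_n$ there is a single orbit, so let $d>a_n$. We construct a global slice for $U$. Fix a weight $b$. Write $v$ for the variables of weight less than $b$, and $w_1,\dots,w_e$ for those of weight $b$. Let $U_b\cong(k[v]_b)^e$ be the group of substitutions $w\mapsto w+\pi(v)$.

Let $L_b\subset\AA^{n+1}$ be the subspace on which the variables of weight not divisible by $b$ vanish. Since $b$ divides $d$, the derivatives of $f$ with respect to those variables vanish on $L_b$. So the restriction $f^{(b)}$ of any $f\in\Omega$ to $L_b$ is quasismooth, and the $\partial f^{(b)}/\partial w_j$ are linearly independent. The quasismooth locus of $L_b$ is affine by Lemma \ref{disc}. We can therefore choose linear maps $\beta(f^{(b)}):k[L_b]_{d-b}\to k^e$, regular in $f^{(b)}$, which send these derivatives to the standard basis.

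Expand $f=\sum_\alpha v^\alpha f_\alpha$, with $f_\alpha$ independent of $v$, and put
\[\pi_b(f)=\sum_{\deg v^\alpha=b}v^\alpha\,\beta(f^{(b)})(f_\alpha|_{L_b})\in U_b.\]
The substitution $w\mapsto w+\pi(v)$ fixes $f^{(b)}$ and adds $\pi$ to $\pi_b(f)$. For $b'<b$, the group $U_{b'}$ moves only the variables $v$, so it preserves the locus $\pi_b=0$.

As a variety, $U$ is the product of the $U_b$ in decreasing order of $b$. By descending induction on $b$, the action gives an isomorphism $U\times\Omega_0\cong\Omega$, where $\Omega_0$ is the closed subscheme on which all $\pi_b$ vanish. So $\Omega/U\cong\Omega_0$ is affine by Lemma \ref{disc}. By Theorem \ref{main}, the reductive group $G/U$ acts on it with closed orbits. Its affine quotient is therefore geometric, and equals $\Omega/G$.
\end{proof}

The Cartier condition cannot be dropped from Theorem \ref{affine}.

\begin{ex}\label{quintic}
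Let $X=\PP(1,1,2)$ and $d=5$. Then $f=\ell w^2+gw+h$, where $\ell$, $g$ and $h$ are binary forms of degrees $1$, $3$ and $5$. It is quasismooth exactly when the sextic $s=g^2-4\ell h$ has distinct roots. So $f$ determines the genus $2$ curve $C=\{v^2=s\}$, together with the point $\ell=0$, $v=g$.

Fix $s$. Two quintics giving the same point of $C$ are equivalent, by a substitution $w\mapsto\lambda w+\pi(x_0,x_1)$ and a rescaling. On the chart $x_1\ne0$, the point $(t,v)$ of $C$ comes from $\ell=x_0-tx_1$, $g=vx_1^3$ and $h=(g^2-s)/4\ell$, and similarly on the other chart. This defines a morphism $C\to\Omega/G$, which is non-constant because $\aut(C)$ is finite. Hence $\Omega/G$ is not even quasi-affine.
\end{ex}

\end{document}
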